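\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\hh}{\mathfrak h}
\newcommand{\qn}[1]{\|#1\|_\rho^\rho}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\title{Entanglement entropy of near-critical free fermion chains\\ in the double scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

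\begin{abstract}
We consider translation invariant free fermion chains, such as the XY and Ising chains, when the subsystem and the correlation length become large together. Field theory predicts that the entanglement entropy then passes from logarithmic growth to saturation along a universal curve. We prove this prediction. The von Neumann and all R\'enyi entropies of a union of intervals equal their critical values plus a sum of universal scaling functions, one for each momentum at which the gap closes. When the perturbation opens a gap, the error tends to zero uniformly in the lengths of the intervals. For one interval and a Dirac point we compute the scaling function, including its additive constant, and obtain the Painlev\'e V determinant predicted by Casini, Fosco and Huerta.
\end{abstract}

\section{Introduction}

\subsection{Overview}

The \textit{entanglement entropy} of a set of sites in a quantum chain is the von Neumann entropy of the ground state restricted to those sites. The \textit{R\'enyi entropies} form a one-parameter family containing it. For a block of $L$ sites in a chain with correlation length $\xi$, numerical work \cite{VLRK} and field theory \cite{CC} identified two regimes. The entropy grows like $\frac c3\log L$ while $L\ll\xi$, and it saturates near $\frac c3\log\xi$ once $L\gg\xi$. Here $c$ is the central charge of the nearby critical point.

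A \textit{free fermion chain} has a Hamiltonian that is quadratic in fermion operators. Its entropies are determined by the spectrum of a block Toeplitz matrix, and each regime has been analyzed in this way. At criticality the symbol of the matrix has jumps. Scalar symbols were treated in \cite{JK,KM}, and determinant asymptotics for matrix symbols with jumps were proved in \cite{BEV}. Away from criticality the symbol is smooth, and the limiting entropies were found in \cite{IJK,Pes04,IMM,FIK}. In all of these works the chain is held fixed while $L\to\infty$.

In the \textit{double scaling limit}, $L$ and $\xi$ tend to infinity together. The entropy is then expected to follow that of a massive quantum field. For the Dirac field, Casini, Fosco and Huerta \cite{CFH} used replicas and bosonization to express the integer R\'enyi entropies through Painlev\'e V transcendents, and they compared the result with a lattice model numerically. Cardy, Castro-Alvaredo and Doyon \cite{CCD} computed the universal constant that relates the two regimes in Ising field theory. To our knowledge, convergence of the lattice entropies to these predictions has remained unproved, even for the Ising chain.

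The closest rigorous results are of two kinds. Claeys, Its and Krasovsky \cite{CIK} described the emergence of a Fisher--Hartwig singularity for \textit{scalar} Toeplitz determinants. This applies to some observables of the XY chain \cite{AV}, but the entropy involves a matrix symbol whose values do not commute, and a test function that is not smooth. Leschke, Sobolev and Spitzer \cite{LSS} and Sobolev \cite{Sob} allow such test functions and obtain two-parameter asymptotics for scalar symbols that develop a jump at low temperature. In the crossover regime their formulas give the leading logarithm, whereas the scaling function is a term of order one.

In this paper we determine the term of order one for general free fermion chains.

\subsection{Informal description of our results}

We perturb a critical chain by an amount $\ep$. The entropy of a set $A$ then changes by $\sum_j\Phi(\ep A;\hh_j)+o(1)$. The sum is over the momenta at which the critical chain is gapless, and $\hh_j$ is the leading Taylor term of the Hamiltonian there. No other feature of the lattice model survives. The number of bands is arbitrary, $A$ may consist of several intervals, and multicritical points are allowed.

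For example, in the Ising chain with transverse field $h$, a block of $L$ spins has entropy
\begin{equation}\label{eq:ising}
\frac16\log\frac{8}{|h-1|}+\frac\pi2\int_0^\infty\frac{\log\tau(b,|h-1|L)}{\sinh^2\pi b}\,db+o(1)
\end{equation}
as $L\to\infty$ and $h\to1$, $h\ne1$, at \textit{arbitrary} relative rates. The function $\tau$ is the Fredholm determinant in Equation~\ref{eq:tau}.

We write the entropy as the trace of a function of an operator that is linear in the symbol, and cut the symbol into dyadic momentum scales. Distant scales decouple, with bounds that do not depend on the number of scales between them. The lattice can therefore be replaced by the continuum in the difference of two entropies. This is in the spirit of the localization theorems of Basor \cite{Bas79} and of Pushnitski and Yafaev \cite{PY}, which separate singularities at different points. We handle non-smooth test functions by Schatten quasi-norms, as in \cite{LSS,Sob}. Once universality is known, it is enough to compute the scaling function in one model, and we use the chain with two-periodic hopping.

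\section{Main result}

\subsection{Definition of model}

Let $\T=\R/2\pi\Z$. A \textit{symbol} is a bounded matrix-valued function $a$ on $\T$ or on $\R$. We write $a(D)$ for convolution with $\check a(x)=\frac1{2\pi}\int a(p)e^{ipx}dp$, acting on vector-valued $\ell^2(\Z)$ or $L^2(\R)$ respectively. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $1_-(X)$ is the projection onto the negative eigenvectors of a Hermitian matrix $X$.

Let $H(k,\ep)$ be a Hermitian $N\times N$ matrix that depends smoothly on $k\in\T$ and on $\ep$ near $0$. The chain has $N$ fermion modes per site and one-particle Hamiltonian $H(D,\ep)$. We assume that $\det H(k,0)$ vanishes at finitely many points $k_1,\dots,k_J$, with $J\ge1$, and we call these the \textit{nodes}. By separating the small eigenvalues from the others, we can find a smooth unitary $W_j(p,\ep)$ near $(0,0)$ with
\[
W_j^*\,H(k_j+p,\ep)\,W_j=H_j'(p,\ep)\oplus H_j''(p,\ep),\qquad H_j'(0,0)=0,\quad \det H_j''(0,0)\ne0 .
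\]

\begin{definition}
The node $k_j$ is \textit{regular} if $H_j'=\hh_j+O((|p|+|\ep|)^{z_j+1})$, where $\hh_j(p,\ep)$ is a homogeneous matrix polynomial of degree $z_j\ge1$ and $\hh_j(1,0)$ is invertible. It is \textit{massive} if, in addition, $\hh_j(p,1)$ is invertible for all real $p$. A massive node with $z_j=1$ and $\hh_j$ of size $2\times2$ is a \textit{Dirac node}.
\end{definition}

When $z_j=1$, the matrix $\hh_j$ is the compression of $p\,\partial_kH+\ep\,\partial_\ep H$ to $\ker H(k_j,0)$. At a Dirac node we write the traceless part of $\hh_j$ as $(p\,\mathbf v+\ep\,\mathbf m)\cdot\boldsymbol\sigma$ and define the \textit{mass} $m_j=|\mathbf v\times\mathbf m|/|\mathbf v|^2$. The basic example is $\hh_D=p\sigma_3+\ep\sigma_1$.

\subsection{Correlation matrix formula}

The ground state has correlation matrix $P_\ep(D)$, where $P_\ep(k)=1_-(H(k,\ep))$. Let $\chi_A$ denote multiplication by the indicator of $A$. For $\alpha>0$, the R\'enyi entropy of a finite set $A\subset\Z$ is \cite{Pes03}
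\[
S_\alpha(A,\ep)=\tr\eta_\alpha(\chi_AP_\ep(D)\chi_A),\qquad \eta_\alpha(x)=\frac{\log(x^\alpha+(1-x)^\alpha)}{1-\alpha}.
\]
The von Neumann entropy corresponds to $\eta_1(x)=-x\log x-(1-x)\log(1-x)$. For a chain with pairing terms, $H$ is the Bogoliubov--de Gennes symbol and the entropy is $\frac12S_\alpha$.

For a Hermitian symbol $a$, a subset $A$ of $\Z$ or $\R$, and a function $g$ with $g(0)=0$, set
\begin{equation}\label{eq:F}
C_A(a)=\chi_Aa(D)\chi_{A^c}+\chi_{A^c}a(D)\chi_A,\qquad F_A(a;g)=\tfrac12\tr g\big(C_A(a)^2\big).
\end{equation}
Define $g_\alpha$ on $[0,\frac14]$ by $g_\alpha(x(1-x))=\eta_\alpha(x)$. The operator $C_A(a)^2$ has two diagonal blocks, and they have the same nonzero eigenvalues. If $a(D)$ is a projection, one block is $X-X^2$ with $X=\chi_Aa(D)\chi_A$. Hence
\[
S_\alpha(A,\ep)=F_A(P_\ep;g_\alpha).
\]

\subsection{Main theorem}

Fix a smooth even function $\psi$ with $0\le\psi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\psi_\Lambda(p)=\psi(p/\Lambda)$. Given $\hh=\hh_j$, let $Q(p)=1_-(\hh(p,1))$ and $Q^0(p)=1_-(\hh(p,0))$. For a bounded finite union of intervals $A\subset\R$, the \textit{scaling function} is
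\begin{equation}\label{eq:Phi}
\Phi_\alpha(A;\hh)=\lim_{\Lambda\to\infty}\big(F_A(\psi_\Lambda Q;g_\alpha)-F_A(\psi_\Lambda Q^0;g_\alpha)\big).
\end{equation}
It compares the perturbed and the critical continuum ground states under a common ultraviolet cutoff. For $A\subset\Z$ we write $\tilde A=A+[0,1)\subset\R$.

\begin{theorem}\label{thm:main}
Suppose that all nodes are regular, and fix $\alpha>0$, $q\ge1$ and $R>0$. The limits in Equation~\ref{eq:Phi} exist and do not depend on $\psi$. As $\ep\downarrow0$,
\begin{equation}\label{eq:main}
S_\alpha(A,\ep)=S_\alpha(A,0)+\sum_{j=1}^J\Phi_\alpha(\ep\tilde A;\hh_j)+o(1),
\end{equation}
uniformly over unions $A\subset\Z$ of at most $q$ intervals with $\ep|A|\le R$. If all nodes are massive, the error is uniform over all unions of at most $q$ finite intervals.
\end{theorem}

Next we identify $\Phi_\alpha(r):=\Phi_\alpha((0,r);\hh_D)$. For $r>0$ and $|\mathrm{Im}\,b|<\frac12$, let $R_b$ be the Hilbert--Schmidt operator on $L^2(\R)$ given below, and let $\tau$ be the associated determinant:
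\begin{equation}\label{eq:tau}
R_b(\theta,\theta')=\frac{e^{ib(\theta-\theta')}\,e^{-\frac r2(\cosh\theta+\cosh\theta')}}{2\pi\cosh\frac{\theta-\theta'}2},\qquad
\tau(b,r)=\det\big(1-\sinh^2(\pi b)\,R_bR_{-b}\big).
\end{equation}
With $G$ the Barnes function, put
\[
\Psi(b,r)=\log\tau(b,r)-2b^2\log\frac r2-2\log\big(G(1+ib)G(1-ib)\big).
\]

\begin{theorem}\label{thm:dirac}
At a Dirac node, $\Phi_\alpha(A;\hh_j)=\Phi_\alpha(m_jA;\hh_D)$. The determinant $\tau(b,r)$ is positive for $b\in\R\cup i(-\frac12,\frac12)$, and
\begin{equation}\label{eq:explicit}
\Phi_1(r)=\pi\int_0^\infty\frac{\Psi(b,r)}{\sinh^2\pi b}\,db,\qquad
\Phi_n(r)=\frac1{1-n}\sum_{l=-(n-1)/2}^{(n-1)/2}\Psi\Big(\frac{il}n,r\Big)\quad(n=2,3,\dots).
\end{equation}
\end{theorem}

\begin{remark}
After the substitution $u=e^\theta$, the function $\tau(ia,r)$ is the determinant in \cite[Appendix A]{CFH}. There, following \cite{BL,Wid}, its logarithmic derivative is expressed through Painlev\'e V. So the second formula in Equation~\ref{eq:explicit} is the prediction of \cite{CFH}, completed by its additive constant. The first is the continuation to $n=1$ in the form used in \cite{CH}; we prove it without continuing in $n$.
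\end{remark}

Let $S_\alpha^{XY}(L;\gamma,h)$ be the entropy of $L$ consecutive spins in the spin-flip symmetric ground state of
$-\sum_x\big(\frac{1+\gamma}2\sigma_1^{(x)}\sigma_1^{(x+1)}+\frac{1-\gamma}2\sigma_2^{(x)}\sigma_2^{(x+1)}+h\sigma_3^{(x)}\big)$.
It equals $\frac12S_\alpha$ for the symbol $(h-\cos k)\sigma_3+\gamma\sin k\,\sigma_2$; see \cite{VLRK,IJK}.

\begin{corollary}\label{cor:XY}
For every $\alpha>0$ the following hold uniformly in $L\ge1$.
\begin{enumerate}
\item For fixed $\gamma>0$ and $h\to1$, we have $S_\alpha^{XY}(L;\gamma,h)=S_\alpha^{XY}(L;\gamma,1)+\frac12\Phi_\alpha(|h-1|L/\gamma)+o(1)$.
\item For fixed $|h|<1$ and $\gamma\to0$, we have $S_\alpha^{XY}(L;\gamma,h)=S_\alpha^{XY}(L;0,h)+\Phi_\alpha(|\gamma|L)+o(1)$.
\item For fixed $\mu,\nu\ne0$ and $\ep\downarrow0$, we have $S_\alpha^{XY}(L;\nu\ep,1+\mu\ep^2)=\frac12\Phi_\alpha((0,\ep L);\hh)+o(1)$, where $\hh=(\mu\ep^2+p^2/2)\sigma_3+\nu\ep p\,\sigma_2$.
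\end{enumerate}
Moreover, $S_1^{XY}(L;1,h)$ is given by Equation~\ref{eq:ising}.
\end{corollary}

\begin{remark}
Let $\Upsilon=2\pi\int_0^\infty\log|G(1+ib)|^2\sinh^{-2}(\pi b)\,db$. By Equation~\ref{eq:JK} below, this is the constant $0.49501\ldots$ of \cite{JK}. The proofs show that $\Phi_1(r)\to0$ as $r\to0$, and that
\[
\tfrac12\Phi_1(r)+\tfrac16\log r\longrightarrow\tfrac16\log2-\tfrac12\Upsilon=-0.13198\ldots\qquad(r\to\infty).
\]
This is the constant $U_{\rm Ising}$ of \cite{CCD}. We do not obtain a rate for the error in Theorem~\ref{thm:main}.
\end{remark}

\subsection{Overview of paper}

Section~\ref{sec:reduction} states two asymptotic results and deduces Theorems~\ref{thm:main} and \ref{thm:dirac} and Corollary~\ref{cor:XY} from them. The first result concerns general symbols with two scales and is proved in Section~\ref{sec:twoscale}. The second concerns the two-periodic chain and is proved in Section~\ref{sec:chain}. Appendix~\ref{sec:appendix} contains the estimates on $P_\ep$.

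\section{Main asymptotic results and proof of main theorem}\label{sec:reduction}

\subsection{Definitions}

Fix $0<\rho<1$. Let $\mathcal G$ be the space of continuous complex functions $g$ on $[0,\infty)$ such that $g(0)=0$, $g'$ is locally absolutely continuous on $(0,\infty)$, and
\[
\|g\|_T=|g'(T)|+\int_0^Ts^{1-\rho}|g''(s)|\,ds<\infty\qquad\text{for all }T>0.
\]
Comparing derivatives, we see that
\begin{equation}\label{eq:rep}
g(t)=g'(T)\,t-\int_0^T\min(t,s)\,g''(s)\,ds,\qquad 0\le t\le T.
\end{equation}
Polynomials without constant term are dense for $\|\cdot\|_T$, because $g''$ can be approximated by polynomials in $L^1([0,T],s^{1-\rho}ds)$.

A function given on $[0,\frac14]$ is always extended affinely, with continuous derivative. Its norm $\|g\|_T$ is then the same for all $T\ge\frac14$. The function $g_\alpha$ is smooth on $(0,\frac14]$, and $g_\alpha''(t)=O(t^{\rho'-2})$ for every $\rho'<\min(\alpha,1)$. So $g_\alpha\in\mathcal G$ once we choose $\rho<\min(\alpha,1)$. We also use
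\[
\ell_b(t)=\log(1+4t\sinh^2\pi b),\qquad 0\le t\le\tfrac14,\quad|\mathrm{Im}\,b|<\tfrac12 .
\]
The map $b\mapsto\ell_b$ is analytic with values in $\mathcal G$. For real $b$ we have $\|\ell_b\|_T\le C\min(\sinh^2\pi b,|\sinh\pi b|^{2\rho})$.

Let $\delta(k)$ be the distance from $k\in\T$ to the set of nodes. A \textit{profile} is a smooth Hermitian symbol $Q$ on $\R$ for which there is a symbol $Q^0$, constant on each of the half-lines $\pm p>0$, such that for all $l\ge0$
\begin{equation}\label{eq:a}
|\partial^l(Q-Q^0)(p)|\le C_l\,|p|^{-l}(1+|p|)^{-1},\qquad p\ne0.
\end{equation}
When $\ep=0$, we read $Q(p/\ep)$ as $Q^0(p)$, with $p\ne0$.

\begin{definition}
Uniformly bounded Hermitian symbols $P_\ep$ on $\T$, for small $\ep\ge0$, form a \textit{two-scale family} with profiles $Q_j$ if $P_0$ is smooth away from the nodes and, for some $p_0>0$ and all $l\ge0$,
\begin{align}
|\partial_p^l\big(P_\ep(k_j+p)-Q_j(p/\ep)\big)|&\le C_l(|p|+\ep)^{1-l},&&|p|\le p_0,\label{eq:b}\\
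|\partial_k^l(P_\ep-P_0)(k)|&\le C_l\,\ep\,\delta(k)^{-1-l},&&\delta(k)\ge\sqrt\ep.\label{eq:c}
\end{align}
The symbols need not be projections.
\end{definition}

For the chain, let $Q_j(p)=1_-(\hh_j(p,1))$ and
\[
\hat Q_j(p)=W_j(0,0)\big(Q_j(p)\oplus1_-(H_j''(0,0))\big)W_j(0,0)^*.
\]

\begin{lemma}\label{lem:symbol}
Suppose that all nodes are regular, and choose $\Lambda_0\ge1$ so that every $\hh_j(p,1)$ is invertible for $|p|\ge\Lambda_0$. Then $P_\ep$ and $\hat Q_j$ satisfy Equation~\ref{eq:a} for $|p|\ge\Lambda_0$, Equation~\ref{eq:b} for $|p|\ge\Lambda_0\ep$, and Equation~\ref{eq:c}. Also $P_\ep(k_j+\ep p)\to\hat Q_j(p)$ for almost every $p$. If all nodes are massive, then $P_\ep$ is a two-scale family with profiles $\hat Q_j$.
\end{lemma}

The proof is in Appendix~\ref{sec:appendix}.

\subsection{Statement of asymptotic results}

\begin{theorem}\label{thm:twoscale}
Let $g\in\mathcal G$ and $q\ge1$.
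\begin{enumerate}
\item For every profile $Q$, the limit $\Phi(A;Q,g)=\lim_{\Lambda\to\infty}\big(F_A(\psi_\Lambda Q;g)-F_A(\psi_\Lambda Q^0;g)\big)$ exists uniformly over bounded unions $A\subset\R$ of at most $q$ intervals, and it does not depend on $\psi$. It satisfies $|\Phi(A;Q,g)|\le c_A\|g\|_T$, where $T$ depends only on $Q$, and $c_A\to0$ as $|A|\to0$.
\item For every two-scale family, as $\ep\downarrow0$,
\[
F_A(P_\ep;g)-F_A(P_0;g)-\sum_j\Phi(\ep\tilde A;Q_j,g)\longrightarrow0
\]
uniformly over finite unions $A\subset\Z$ of at most $q$ intervals.
\end{enumerate}
\end{theorem}

The \textit{two-periodic chain} is defined by
\begin{equation}\label{eq:SSH}
H(k,\ep)=\sin k\,\sigma_3+(1+\ep-\cos k)\,\sigma_1 .
\end{equation}
It has a single node, at $k=0$, with $\hh=\hh_D$. A constant unitary conjugation makes $H$ off-diagonal, with entries $1+\ep-e^{\pm ik}$. In that basis it is a nearest-neighbor chain whose hoppings alternate between $1+\ep$ and $-1$, and $L$ cells are $2L$ consecutive sites.

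\begin{theorem}\label{thm:chain}
For the two-periodic chain, fix $r>0$ and let $\ep=r/L$ with $L\to\infty$.
\begin{enumerate}
\item If $g=g_1$, or $g=\ell_b$ with $b$ real, then
\[
F_{[0,\infty)}(P_\ep;g)=\frac1{\pi^2}\log\frac8\ep\int_\R g\big(\tfrac14\sech^2y\big)\,dy+o(1).
\]
\item The difference $M_L(g)=F_{[0,L)}(P_\ep;g)-2F_{[0,\infty)}(P_\ep;g)$ satisfies $|M_L(g)|\le Cr^{-\rho/2}\|g\|_T$ for a fixed $T$ and all large $L$. For real $b$, we have $\tau(b,r)>0$ and $M_L(\ell_b)\to2\log\tau(b,r)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

The functional $F_A$ is additive over direct sums and invariant under constant unitary conjugation. So the constant summand of $\hat Q_j$ cancels in the definition of $\Phi$, and $\hat Q_j$ has the same scaling function as $Q_j$. If all nodes are massive, the result now follows from Lemma~\ref{lem:symbol} and Theorem~\ref{thm:twoscale}.

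In general $Q_j$ may have jumps in $(-\Lambda_0,\Lambda_0)$. Given $\beta>0$, choose a smooth symbol $0\le Q_j^\beta\le1$ that equals $\hat Q_j$ for $|p|\ge\Lambda_0$ and satisfies $\|Q_j^\beta-\hat Q_j\|_{L^2}\le\beta$. Let $P_0^\beta=P_0$. For $\ep>0$, obtain $P_\ep^\beta$ by modifying $P_\ep$ near each node:
\[
P_\ep^\beta(k_j+p)=\big(1-\psi_{\Lambda_0\ep}(p)\big)P_\ep(k_j+p)+\psi_{\Lambda_0\ep}(p)\,Q_j^\beta(p/\ep).
\]
By Lemma~\ref{lem:symbol} this is a two-scale family with profiles $Q_j^\beta$, so Theorem~\ref{thm:twoscale} applies to it.

The difference $P_\ep^\beta-P_\ep$ is supported where $\delta(k)\le2\Lambda_0\ep$. By dominated convergence its $L^2$ norm is at most $C\ep^{1/2}(\beta+o(1))$. Lemmas~\ref{lem:trace} and \ref{lem:band} below therefore give
\[
|F_A(P_\ep^\beta;g_\alpha)-F_A(P_\ep;g_\alpha)|\le C_R(\beta+o(1))^\rho\qquad\text{when }\ep|A|\le R,
\]
with $C_R$ independent of $\beta$. The same lemmas give $|F_{A'}(\psi_\Lambda Q_j^\beta;g_\alpha)-F_{A'}(\psi_\Lambda\hat Q_j;g_\alpha)|\le C_R\beta^\rho$ for all $\Lambda\ge\Lambda_0$ and all unions $A'\subset\R$ of at most $q$ intervals with $|A'|\le R$. Since $\beta$ is arbitrary, the limit in Equation~\ref{eq:Phi} exists, is independent of $\psi$, and differs from $\Phi(A';Q_j^\beta,g_\alpha)$ by at most $C_R\beta^\rho$. We obtain Equation~\ref{eq:main} by letting first $\ep\to0$ and then $\beta\to0$. \qed

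\subsection{Proof of Theorem~\ref{thm:dirac}}

At a Dirac node, $\hh_j$ is invertible along the half circle from $(1,0)$ to $(-1,0)$, and $\hh_j(-1,0)=-\hh_j(1,0)$. So it has one eigenvalue of each sign throughout, and $Q_j$ depends only on the direction of the nonzero vector $p\,\mathbf v+\mathbf m$. Write this vector as $(p-p_*)\mathbf v+\mathbf m_\perp$ with $\mathbf m_\perp\perp\mathbf v$. After a constant unitary conjugation, $Q_j(p)=Q_D((p-p_*)/m_j)$, where $Q_D(p)=1_-(\hh_D(p,1))$. Translating a symbol does not change $F_A$. Translating the cutoff $\psi_\Lambda$ by $p_*$ changes $F_A$ by $O(\Lambda^{-\rho})$, by Lemmas~\ref{lem:trace} and \ref{lem:block}(i). A dilation now proves the first claim.

For real $b$ we have
\[
\ell_b(\tfrac14\sech^2y)=\log\cosh(y+\pi b)+\log\cosh(y-\pi b)-2\log\cosh y .
\]
The integral of this function over $\R$ is $2\pi^2b^2$, as one sees by differentiating twice in $b$. So for the two-periodic chain with $\ep=r/L$, Theorem~\ref{thm:chain} gives
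\begin{equation}\label{eq:off}
F_{[0,L)}(P_\ep;\ell_b)=4b^2\log\frac8\ep+2\log\tau(b,r)+o(1).
\end{equation}

At $\ep=0$ we can remove the signs of the hoppings. The restriction of $1-2P_0(D)$ to $L$ cells then becomes the scalar Toeplitz matrix $T_{2L}$ with symbol $\mathrm{sgn}\cos k$. Put $t=\tanh\pi b$. The Fisher--Hartwig theorem for two jumps with imaginary exponents \cite{Bas78} states that
\[
\det(1\pm tT_n)=(1-t^2)^{n/2}\,(2n)^{2b^2}\,\big(G(1+ib)G(1-ib)\big)^2(1+o(1)).
\]
We also have the elementary identity
\begin{equation}\label{eq:ell}
\ell_b\Big(\frac{1-u^2}4\Big)=\log\frac{1-t^2u^2}{1-t^2},\qquad-1\le u\le1 .
\end{equation}
Together these give $F_{[0,L)}(P_0;\ell_b)=4b^2\log4L+4\log(G(1+ib)G(1-ib))+o(1)$. Subtracting from Equation~\ref{eq:off} and using Theorem~\ref{thm:twoscale}, we obtain
\begin{equation}\label{eq:2Psi}
\Phi((0,r);Q_D,\ell_b)=2\Psi(b,r),\qquad b\in\R .
\end{equation}

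The left side is a bounded linear functional of $\ell_b$, so it is analytic for $|\mathrm{Im}\,b|<\frac12$. The determinant $\tau(b,r)$ is analytic there too. Hence the identity
\[
\tau(b,r)=(r/2)^{2b^2}\big(G(1+ib)G(1-ib)\big)^2\exp\big(\tfrac12\Phi((0,r);Q_D,\ell_b)\big)
\]
extends to this strip. For imaginary $b$ the function $\ell_b$ is real, so $\tau>0$ and Equation~\ref{eq:2Psi} holds there as well.

It remains to note that
\begin{equation}\label{eq:superpose}
g_1=\frac\pi2\int_0^\infty\frac{\ell_b}{\sinh^2\pi b}\,db,\qquad g_n=\frac1{2(1-n)}\sum_{l=-(n-1)/2}^{(n-1)/2}\ell_{il/n}.
\end{equation}
In the first identity the integral converges absolutely in $\mathcal G$, and both sides vanish at $0$. The substitution $v=\tanh\pi b$ shows that both sides have derivative $(1-2x)^{-1}\log\frac{1-x}x$ at the point $x(1-x)$. The second identity follows from $x^n+(1-x)^n=\prod_l(1-x+e^{2\pi il/n}x)$ and $|1-x+e^{2\pi ia}x|^2=1-4x(1-x)\sin^2\pi a$. Applying the functional $\Phi((0,r);Q_D,\cdot)$ to Equation~\ref{eq:superpose} gives Equation~\ref{eq:explicit}. \qed

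\subsection{Proof of Corollary~\ref{cor:XY}}

In the first case, take $\ep=|h-1|$. There is one Dirac node, at $k=0$, of mass $1/\gamma$. In the second, take $\ep=|\gamma|$. There are two Dirac nodes, at $k=\pm\arccos h$, each of mass $1$. In the third, there is one massive node of degree $2$, and the critical entropy vanishes because $P_0$ is constant almost everywhere. The three formulas follow from Theorems~\ref{thm:main} and \ref{thm:dirac}.

For the last claim, let $\mathcal I(r)=-\pi\int_0^\infty\log\tau(b,r)\sinh^{-2}(\pi b)\,db$. Theorem~\ref{thm:chain} shows that $\mathcal I(r)=O(r^{-\rho/2})$. Since $\pi\int_0^\infty b^2\sinh^{-2}(\pi b)\,db=\frac16$, Equation~\ref{eq:explicit} reads
\begin{equation}\label{eq:Phi1}
\Phi_1(r)=-\mathcal I(r)-\tfrac13\log\tfrac r2-\Upsilon .
\end{equation}
Now consider the two-periodic chain with $\ep=1/L$. By Equation~\ref{eq:superpose} and dominated convergence, $M_L(g_1)\to-\mathcal I(1)$. The same equation gives $\int g_1(\frac14\sech^2y)\,dy=\pi^2/6$. So $S_1([0,L),\ep)=\frac13\log8L-\mathcal I(1)+o(1)$. Subtracting $\Phi_1(1)$, we recover the formula of \cite{JK},
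\begin{equation}\label{eq:JK}
S_1([0,L),0)=\tfrac13\log4L+\Upsilon+o(1).
\end{equation}
The XY symbol at $\gamma=h=1$ is conjugate to Equation~\ref{eq:SSH} at $\ep=0$, so $S_1^{XY}(L;1,1)$ is half of this quantity. Adding $\frac12\Phi_1(|h-1|L)$ from Equation~\ref{eq:Phi1} gives Equation~\ref{eq:ising}. \qed

\section{Asymptotics for two-scale families}\label{sec:twoscale}

In this section we prove Theorem~\ref{thm:twoscale}. The set $A$ is a union of at most $q$ intervals. Constants may depend on $q$, $\rho$, $\psi$, the matrix size, the nodes and the bounds on the symbols. They do not depend on $A$, $\ep$ or any of the scales.

\subsection{Trace inequalities}

Let $\|X\|_s^s=\sum_ns_n(X)^s$, where $s_n(X)$ are the singular values of $X$, and let $\|X\|$ be the operator norm. For $0<s\le1$ we have
\begin{equation}\label{eq:schatten}
\|X+Y\|_s^s\le\|X\|_s^s+\|Y\|_s^s,\qquad\|X\|_s^s\le\|X\|^{s/2}\,\|X\|_{s/2}^{s/2}.
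\end{equation}
The first inequality is due to Rotfel'd \cite{Rot}, and the second is immediate. For self-adjoint $X$ write $F(X)=\frac12\tr g(X^2)$. Since $\|C_A(a)\|\le\sup|a|$, all operators to which $g$ is applied below have norm at most a fixed $T$. We abbreviate $\|g\|=\|g\|_T$ and $F_A(a)=F_A(a;g)$.

\begin{lemma}\label{lem:trace}
Let $X,Y,X_1,\dots,X_n$ be self-adjoint operators with finite $\rho$-quasi-norms. The following hold, with $C$ depending only on $\rho$, $n$ and a bound on the operator norms.
\begin{enumerate}
\item[(i)] If $X,Y\ge0$, then $|\tr g(X)-\tr g(Y)|\le C\|g\|\,\qn{X-Y}$.
\item[(ii)] $|F(X)-F(Y)|\le C\|g\|\,\qn{X-Y}$.
\item[(iii)] $|F(\sum_iX_i)-\sum_iF(X_i)|\le C\|g\|\sum_{i\ne j}\qn{X_iX_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s>0$ let $N_s(X)=\sum_n\min(s_n(X),s)$. Then
\[
N_s(X)=\min_m\Big(ms+\sum_{n>m}s_n(X)\Big)=\inf_Z\big(s\,\mathrm{rank}\,Z+\|X-Z\|_1\big),
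\]
so $N_s$ is subadditive. Hence $|N_s(X)-N_s(Y)|\le N_s(X-Y)\le s^{1-\rho}\qn{X-Y}$. Also $|\tr X-\tr Y|\le T^{1-\rho}\qn{X-Y}$. Equation~\ref{eq:rep} now gives (i). Part (ii) follows because $X^2-Y^2=(X-Y)X+Y(X-Y)$.

For (iii) we use the row operator $Z=(X_1,\dots,X_n)$, as in \cite{PY}. The operator $(\sum X_i)^2$ differs from $ZZ^*=\sum X_i^2$ by $\sum_{i\ne j}X_iX_j$. The operator $Z^*Z=(X_iX_j)_{i,j}$ has the same nonzero eigenvalues as $ZZ^*$, and it differs from $\bigoplus X_i^2$ by its off-diagonal entries. Apply (i) twice.
\end{proof}

\subsection{Estimates on a single scale}

\begin{lemma}\label{lem:band}
Let $a$ be supported in $|p-k|\le\lambda$, and let $I$ be an interval of $\Z$ or $\R$ with $\lambda|I|\le R$. For $0<s\le1$,
\[
\|\chi_Ia(D)\|_s\le C_{s,R}\,|I|^{1/2}\|a\|_{L^2}.
\]
Consequently $\|C_A(a)\|_s\le C_{s,R}|A|^{1/2}\|a\|_{L^2}$ if $\lambda|A|\le R$.
\end{lemma}

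\begin{proof}
Take $x_0\in I$. Up to unitary factors, $\chi_Ia(D)$ has kernel $(2\pi)^{-1/2}\chi_I(x)e^{i(p-k)(x-x_0)}a(p)$ in the variables $(x,p)$. Expand the exponential. The $l$-th term has rank at most $N$ and norm at most $C|I|^{1/2}\|a\|_{L^2}R^l/l!$. Now sum using Equation~\ref{eq:schatten}.
\end{proof}

Fix an integer $l_0>8/\rho$. A \textit{block} of scale $\lambda$, center $k$ and size $M$ is a symbol $u$ supported in $|p-k|\le2\lambda$ with $|\partial^lu|\le M\lambda^{-l}$ for $l\le l_0$. On $\T$ we require $\lambda\le1$. Integration by parts shows that $v(x)=e^{-ikx}\check u(x)$ satisfies
\begin{equation}\label{eq:kernel}
|v(x)|+\lambda^{-1}|v'(x)|\le CM\lambda(1+\lambda|x|)^{-l_0},\qquad x\in\R .
\end{equation}
Let $d(x)$ be the distance from $x$ to the boundary of $A$. On $\Z$, the boundary consists of the midpoints of the edges joining $A$ to $A^c$. Put
\[
w_\lambda(x)=\lambda^{1/2}(1+\lambda d(x))^{-2}.
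\]
Then $\|w_\lambda\|_{L^1}\le C\lambda^{-1/2}$ and $\|w_\lambda\|_{L^\infty}\le\lambda^{1/2}$, and so
\begin{equation}\label{eq:ww}
\langle w_\lambda,w_{\lambda'}\rangle\le C(\lambda'/\lambda)^{1/2}\qquad\text{for }\lambda'\le\lambda .
\end{equation}
Let $\iota:\ell^2(\Z)\to L^2(\R)$ be the isometry $(\iota f)(x)=f(\lfloor x\rfloor)$.

\begin{lemma}\label{lem:block}
Let $u,u'$ be blocks of scales $\lambda\ge\lambda'$ and sizes $M,M'$. The set $A$ may be unbounded.
\begin{enumerate}
\item[(i)] $\|C_A(u)\|_\rho\le\|C_A(u)\|_{\rho/2}\le CM$.
\item[(ii)] The kernel of $C_A(u)$ is bounded by $CMw_\lambda(x)w_\lambda(y)$, and $\qn{C_A(u)C_A(u')}\le C(MM')^\rho(\lambda'/\lambda)^{\rho/4}$.
\item[(iii)] If $A\subset\Z$ and the centers are two different nodes, then $\qn{C_A(u)C_A(u')}\le C(MM')^\rho(\lambda\lambda')^{\rho/4}$.
\item[(iv)] If $A\subset\Z$ and $u$ has center $0$, regard $u$ also as a symbol on $\R$. Then $\qn{\iota C_A(u)\iota^*-C_{\tilde A}(u)}\le CM^\rho\lambda^{\rho/2}$.
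\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $C_A(u)=(2\chi_A-1)[\chi_A,u(D)]$. Up to a constant, $\chi_A$ is a signed sum of at most $2q$ indicators of half-lines. So it is enough to bound $\chi_Iu(D)\chi_{I'}$ for complementary half-lines $I,I'$. Starting from their common endpoint, cut them into intervals $I_n$, $I'_{n'}$ of length comparable to $1/\lambda$. The piece $\chi_{I_n}u(D)\chi_{I'_{n'}}$ has $\frac\rho4$-quasi-norm at most $CM$ by Lemma~\ref{lem:band}. Its operator norm is at most $CM(1+n+n')^{-l_0}$ by Equation~\ref{eq:kernel}. By Equation~\ref{eq:schatten},
\[
\|\chi_Iu(D)\chi_{I'}\|_{\rho/2}^{\rho/2}\le CM^{\rho/2}\sum_{n,n'\ge0}(1+n+n')^{-l_0\rho/4},
\]
and the sum converges.

In view of (i) and the second inequality in Equation~\ref{eq:schatten}, the quasi-norm bounds in (ii)--(iv) follow from the operator norm bounds $CMM'(\lambda'/\lambda)^{1/2}$, $CMM'(\lambda\lambda')^{1/2}$ and $CM\lambda$ respectively.

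(ii) The kernel vanishes unless exactly one of $x,y$ lies in $A$. In that case $|x-y|\ge\max(d(x),d(y))$, so Equation~\ref{eq:kernel} gives the kernel bound. The norm bound follows from Equation~\ref{eq:ww}.

(iii) Write $C_A(u)(x,y)=e^{ik(x-y)}\phi_x(y)$ and $C_A(u')(y,z)=e^{ik'(y-z)}\phi'_z(y)$. By Equation~\ref{eq:kernel}, the supremum and the total variation of $\phi_x$ are at most $CM\lambda^{1/2}w_\lambda(x)$; here we use that the indicator has at most $2q$ jumps. The same holds for $\phi'_z$. Summation by parts gives
\[
\Big|\sum_ye^{i(k'-k)y}\phi_x(y)\phi_z'(y)\Big|\le\frac{CMM'(\lambda\lambda')^{1/2}}{|e^{ik}-e^{ik'}|}\,w_\lambda(x)w_{\lambda'}(z).
\]
This bounds the Hilbert--Schmidt norm of the product as required.

(iv) The difference has kernel $\check u(\lfloor x\rfloor-\lfloor y\rfloor)-\check u(x-y)$ when exactly one of $x,y$ lies in $\tilde A$, and zero otherwise. By Equation~\ref{eq:kernel} it is at most $CM\lambda\,w_\lambda(x)w_\lambda(y)$, with $w_\lambda$ defined from $\tilde A$.
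\end{proof}

\subsection{Decoupling of scales}

From now on in this section $A$ is bounded, and symbols on $\R$ have compact support. On $\R$ we put $\delta(p)=|p|$, so that $0$ is the only node. On $\T$ we fix a dyadic $\lambda_0\le1$ such that the arcs of radius $4\lambda_0$ around the nodes are disjoint. All cutoff scales on $\T$ are taken smaller than $\lambda_0/4$.

Call a Hermitian symbol \textit{tame} if $|\partial^la|\le M\delta^{-l}$ away from the nodes for $l\le l_0$. We decompose it by the functions $(\psi_\lambda-\psi_{\lambda/2})\circ\delta$, with $\lambda$ dyadic, which are supported where $\lambda/2\le\delta\le2\lambda$. On $\T$ we stop at $\lambda_0$, and we split the remainder $(1-\psi_{\lambda_0}\circ\delta)\,a$ into a bounded number of blocks of scale $\lambda_0$. This writes $a$ as a sum of blocks of size $CM$, with a bounded number on each scale. By Lemma~\ref{lem:band}, the corresponding series for $C_A(a)$ converges in the $\rho$-quasi-norm.

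\begin{lemma}\label{lem:small}
Let $0\le\ep\le\Lambda$, and suppose that the derivative bounds below hold for $l\le l_0$.
\begin{enumerate}
\item[(i)] If $a$ is supported in $\delta\le2\Lambda$ and $|\partial^la|\le M(\delta+\ep)^{1-l}$, then $\qn{C_A(a)}\le C(M\Lambda)^\rho$.
\item[(ii)] If $a$ is supported in $\delta\ge\Lambda$ and $|\partial^la|\le M\delta^{-1-l}$, then $\qn{C_A(a)}\le C(M/\Lambda)^\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), if $\ep>0$, merge the blocks of scale below $\ep$ into one block at each node. A block of scale $\lambda\le4\Lambda$ then has size $CM\lambda$. In (ii), the scales satisfy $\lambda\ge\Lambda/2$ and the sizes are $CM/\lambda$. In both cases Lemma~\ref{lem:block}(i) leads to a geometric series.
\end{proof}

The next lemma is the main step. It says that a change of the symbol close to the nodes has an effect that is insensitive to the symbol far from them, whatever happens in between.

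\begin{lemma}\label{lem:local}
Let $a,b,c$ be tame with constant $M$. Suppose that $a$ is supported in $\delta\ge\Lambda_1$ and $c$ is supported in $\delta\le\Lambda_2$, where $8\Lambda_2\le\Lambda_1$. Then
\[
|F_A(a+b+c)-F_A(a+b)-F_A(b+c)+F_A(b)|\le\omega(\Lambda_2/\Lambda_1),
\]
where $\omega(t)\to0$ as $t\to0$. The function $\omega$ depends on $g$ and $M$, but not otherwise on $a,b,c$, and not on $A$.
\end{lemma}

\begin{proof}
Denote the alternating sum by $\Delta(g)$. It is linear in $g$. We first show that
\begin{equation}\label{eq:Delta}
|\Delta(g)|\le C\|g\|.
\end{equation}
Write $b=b_++b_-$ with $b_-=(\psi_{\Lambda_2}\circ\delta)\,b$. Let $a'\in\{b_+,a+b_+\}$ and $c'\in\{b_-,b_-+c\}$. The blocks of $a'$ have scales $\lambda\ge\Lambda_2/2$, and those of $c'$ have scales $\lambda'\le4\Lambda_2$. By Lemma~\ref{lem:block}(ii),
\[
\qn{C_A(a')C_A(c')}\le C\sum_{\lambda\ge\Lambda_2/2}\ \sum_{\lambda'\le4\Lambda_2}\min(\lambda/\lambda',\lambda'/\lambda)^{\rho/4}\le C.
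\]
So Lemma~\ref{lem:trace}(iii) gives $F_A(a'+c')=F_A(a')+F_A(c')+O(\|g\|)$. The four choices of $(a',c')$ give the four terms of $\Delta(g)$. The quantities $F_A(a')$ and $F_A(c')$ cancel in the alternating sum, which proves Equation~\ref{eq:Delta}.

Now let $g(t)=t^n$. Then $2\Delta(g)$ is the sum of the traces of those words of length $2n$ in $C_A(a),C_A(b),C_A(c)$ that contain both $C_A(a)$ and $C_A(c)$. In such a word, mark one letter $C_A(a)$ and one letter $C_A(c)$, and expand every letter into blocks. By Lemma~\ref{lem:block}(ii) and Equation~\ref{eq:ww}, the term with scales $2^{j_1},\dots,2^{j_{2n}}$ is at most $C_n2^{-V/2}$, where $V=\sum_i|j_i-j_{i+1}|$ with cyclic indices.

Let $\lambda\ge\Lambda_1/2$ and $\lambda'\le2\Lambda_2$ be the scales of the marked letters. Then $V\ge2\log_2(\lambda/\lambda')$, so
\[
2^{-V/2}\le(\lambda'/\lambda)^{1/2}\,2^{-V/4}.
\]
The sum of $2^{-V/4}$ over the unmarked scales is at most $C_n$. Summing next over $\lambda$ and $\lambda'$ gives $|\Delta(g)|\le C_n(\Lambda_2/\Lambda_1)^{1/2}$.

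For general $g$ and any polynomial $f$ without constant term, we conclude that
\[
|\Delta(g)|\le C\|g-f\|+C_f(\Lambda_2/\Lambda_1)^{1/2}.
\]
Since such polynomials are dense, the infimum over $f$ is a suitable $\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:twoscale}}

\textit{Part 1.} Let $\Phi^\Lambda(A)=F_A(\psi_\Lambda Q)-F_A(\psi_\Lambda Q^0)$. Take $\Lambda'\ge\Lambda$ large and set $c=\psi_{\sqrt\Lambda}(Q-Q^0)$. By Equation~\ref{eq:a} and Lemmas~\ref{lem:small}(ii) and \ref{lem:trace}(ii),
\[
\Phi^{\Lambda'}(A)=F_A(\psi_{\Lambda'}Q^0+c)-F_A(\psi_{\Lambda'}Q^0)+O(\Lambda^{-\rho/2}).
\]
This holds also with $\Lambda$ in place of $\Lambda'$. Lemma~\ref{lem:local}, with $a=(\psi_{\Lambda'}-\psi_\Lambda)Q^0$ and $b=\psi_\Lambda Q^0$, then gives
\[
|\Phi^{\Lambda'}(A)-\Phi^\Lambda(A)|\le\omega(2\Lambda^{-1/2})+C\Lambda^{-\rho/2}.
\]
So the limit exists uniformly in $A$. The argument is unchanged if $\psi_{\Lambda'}$ is built from a different cutoff function, so the limit does not depend on $\psi$.

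For any $\Lambda\ge1$, Lemmas~\ref{lem:trace}(ii) and \ref{lem:small}(ii) also give
\[
|\Phi(A;Q,g)|\le C\|g\|\big(\qn{C_A(\psi_\Lambda(Q-Q^0))}+\Lambda^{-\rho}\big).
\]
By Lemma~\ref{lem:band}, the first term in the bracket is finite, and for fixed $\Lambda$ it tends to $0$ with $|A|$. This proves the bound on $\Phi$.

\textit{Part 2.} Put $\lambda=\ep^{1/2}$ and $\kappa=\ep^{1/4}$. Define
\[
b_j(p)=\psi_\kappa(p)\,Q_j^0(p),\qquad c_j(p)=\psi_\lambda(p)\big(Q_j(p/\ep)-Q_j^0(p)\big),
\]
and on $\T$ set
\[
a=(1-\psi_\kappa\circ\delta)P_0,\qquad b(k)=\sum_jb_j(k-k_j),\qquad c(k)=\sum_jc_j(k-k_j).
\]
These three symbols are tame, uniformly in $\ep$. All errors below are uniform in $A$.

By Equation~\ref{eq:b} at $\ep=0$ and Lemma~\ref{lem:small}(i), we have $\qn{C_A(P_0-a-b)}\le C\kappa^\rho$. Next, with $p=k-k_j$ in the $j$-th summand,
\[
P_\ep-P_0-c=(1-\psi_\lambda\circ\delta)(P_\ep-P_0)+\sum_j\psi_\lambda(p)\big(P_\ep-Q_j(p/\ep)\big)-\sum_j\psi_\lambda(p)\big(P_0-Q_j^0(p)\big).
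\]
Equations~\ref{eq:b} and \ref{eq:c} and Lemma~\ref{lem:small} give $\qn{C_A(P_\ep-P_0-c)}\le C(\ep/\lambda)^\rho+C\lambda^\rho$. We apply Lemma~\ref{lem:trace}(ii), and then Lemma~\ref{lem:local} with $\Lambda_1=\kappa$ and $\Lambda_2=2\lambda$:
\[
F_A(P_\ep)-F_A(P_0)=F_A(a+b+c)-F_A(a+b)+o(1)=F_A(b+c)-F_A(b)+o(1).
\]

The blocks of $b$ and $b+c$ are centered at nodes and have scales at most $4\kappa$. By Lemma~\ref{lem:block}(iii), the product of the operators belonging to two different nodes has $\qn{\cdot}\le C\kappa^{\rho/2}$. So by Lemma~\ref{lem:trace}(iii), each of $F_A(b+c)$ and $F_A(b)$ splits into a sum over the nodes, up to $o(1)$. In the $j$-th term, conjugation by $e^{ik_jx}$ moves the node to $0$. Lemma~\ref{lem:block}(iv), summed over the scales, then lets us replace $A$ by $\tilde A$ at a cost $O(\kappa^{\rho/2})$. Thus
\[
F_A(P_\ep)-F_A(P_0)=\sum_j\big(F_{\tilde A}(b_j+c_j)-F_{\tilde A}(b_j)\big)+o(1).
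\]

Finally,
\[
b_j+c_j=\psi_\kappa\,Q_j(\cdot/\ep)-(\psi_\kappa-\psi_\lambda)\big(Q_j(\cdot/\ep)-Q_j^0\big).
\]
By Equation~\ref{eq:a} and Lemma~\ref{lem:small}(ii), dropping the last term costs $O((\ep/\lambda)^\rho)$. After the dilation $x\mapsto\ep x$, the $j$-th summand becomes $\Phi^{\kappa/\ep}(\ep\tilde A)$ for the profile $Q_j$. Since $\kappa/\ep\to\infty$, the uniform convergence in Part 1 finishes the proof. \qed

\section{Asymptotics for the two-periodic chain}\label{sec:chain}

In this section we prove Theorem~\ref{thm:chain}. Write $U_\ep=1-2P_\ep$, and let
\[
U(p)=1-2Q_D(p)=\frac{p\sigma_3+\sigma_1}{\sqrt{p^2+1}}.
\]

\subsection{The half-line}

The spectrum found here is known \cite{Pes04,IJK}; we include a short derivation. Put $\varkappa=1/(1+\ep)$ and $\zeta=e^{ik}$. In the off-diagonal basis, the entries of $U_\ep$ are $u$ and $\bar u$, where
\[
u=\Big(\frac{1-\varkappa\zeta}{1-\varkappa/\zeta}\Big)^{1/2}=\sum_nu_n\zeta^n .
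\]
So $\chi_{[0,\infty)}U_\ep(D)\chi_{(-\infty,0)}$ has the singular values of the two Hankel matrices $(u_{\pm(i+j+1)})_{i,j\ge0}$. Shrinking the contour to the cut $[0,\varkappa]$ gives, for $n\ge1$,
\[
u_{-n}=\frac1\pi\int_0^\varkappa x^{n-1}\phi(x)\,dx,\qquad u_n=-\frac1\pi\int_0^\varkappa\frac{x^{n-1}}{\phi(x)}\,dx,\qquad\phi(x)=\Big(\frac{x(1-\varkappa x)}{\varkappa-x}\Big)^{1/2}.
\]
Up to sign, these Hankel matrices therefore have the same nonzero eigenvalues as the kernel $(1-xx')^{-1}$ on $L^2((0,\varkappa),\pi^{-1}\phi^{\pm1}dx)$.

Substitute $x=\varkappa\sn^2v$, with elliptic modulus $\varkappa$ and complete integrals $K,K'$. Then $\phi\,dx=2\varkappa\sn^2v\dn^2v\,dv$ and $\phi^{-1}dx=2\varkappa\cn^2v\,dv$. The addition formula
\[
\cn(v\mp v')=\frac{\cn v\cn v'\pm\sn v\dn v\sn v'\dn v'}{1-\varkappa^2\sn^2v\sn^2v'}
\]
turns the two kernels into $\frac\varkappa\pi(\cn(v-v')\mp\cn(v+v'))$ on $L^2(0,K)$. We insert the Fourier series
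\[
\cn v=\frac\pi{\varkappa K}\sum_{n\ge0}\sech\big((n+\tfrac12)\vartheta\big)\cos\frac{(2n+1)\pi v}{2K},\qquad\vartheta=\frac{\pi K'}K .
\]
The sines, and likewise the cosines, of $(2n+1)\pi v/2K$ are orthogonal on $(0,K)$, with squared norm $K/2$. So each kernel has the eigenvalues $\sech((n+\frac12)\vartheta)$, $n\ge0$. Hence
\[
F_{[0,\infty)}(P_\ep;g)=\sum_{n\in\Z}g\big(\tfrac14\sech^2((n+\tfrac12)\vartheta)\big).
\]

For $g=g_1$ and $g=\ell_b$, the function $y\mapsto g(\frac14\sech^2y)$ is smooth with exponentially decaying derivatives. By the midpoint rule, the sum equals $\vartheta^{-1}\int g(\frac14\sech^2y)\,dy+O(\vartheta)$. As $\ep\to0$ we have $K'=\frac\pi2+O(\ep)$ and $K=\frac12\log\frac8\ep+o(1)$. So $\vartheta^{-1}=\pi^{-2}\log\frac8\ep+o(1)$, which proves the first part of Theorem~\ref{thm:chain}.

\subsection{Reduction to a continuum determinant}

Let $\chi_-$ and $\chi_+$ be the projections onto the half-lines $(-\infty,0)$ and $[L,\infty)$ of $\Z$. Define
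\[
U_{\ep,\pm}=\chi_\pm U_\ep(D)\chi_\pm,\qquad V_\ep=\chi_+U_\ep(D)\chi_- .
\]
Define $U_\pm$ and $V$ in the same way from $U(D)$ and the half-lines $(-\infty,0)$ and $(r,\infty)$ of $\R$. Let $\iota_\ep f(x)=\ep^{-1/2}f(\lfloor x/\ep\rfloor)$. Since $\ep L=r$, this isometry matches the two pairs of half-lines.

\begin{lemma}\label{lem:conv}
We have $\qn{V_\ep}\le Cr^{-\rho/2}$. As $L\to\infty$, the operators $\iota_\ep V_\ep\iota_\ep^*$ converge to $V$ in trace norm, and $\iota_\ep U_{\ep,\pm}\iota_\ep^*$ converge to $U_\pm$ strongly.
\end{lemma}

\begin{proof}
We have $|\partial^lU_\ep(k)|\le C_l(|k|+\ep)^{-l}$. Decompose $U_\ep$ by $\psi_\ep$ and $\psi_{2^n\ep}-\psi_{2^{n-1}\ep}$, $n\ge1$, stopping at a scale of order one as before. This gives blocks $u_{n,\ep}$ of scale $2^n\ep$ and bounded size. By Equation~\ref{eq:kernel}, the operator $\chi_+u_{n,\ep}(D)\chi_-$ has norm at most $C(2^nr)^{-1}$. It is also a compression of $C_{[L,\infty)}(u_{n,\ep})$, so Lemma~\ref{lem:block}(i) and Equation~\ref{eq:schatten} give
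\[
\qn{\chi_+u_{n,\ep}(D)\chi_-}\le C(2^nr)^{-\rho/2}.
\]
Summing over $n$ proves the first claim. The same bound holds for the corresponding blocks of $U(\cdot/\ep)$ on $\R$.

For fixed $n$, the lattice and continuum blocks differ by a block of size $O(\ep)$, by Equation~\ref{eq:b}. Lemma~\ref{lem:block}(i) and (iv) then give convergence of the $n$-th term, and dominated convergence in $n$ gives convergence of $V_\ep$.

For the strong convergence it is enough to consider $f$ with smooth, compactly supported Fourier transform, since all the operators are contractions. The sequence $\iota_\ep^*f$ is within $O(\ep)$ of the samples $\ep^{1/2}f(\ep n)$. The operator $U_\ep(D)$ maps these to the samples of $U_\ep(\ep D)f$. This function is band-limited, and it converges to $U(D)f$ because $U_\ep(\ep p)\to U(p)$. Applying $\iota_\ep$ to its samples recovers it up to $O(\ep)$.
\end{proof}

On the range of $\chi_-+\chi_+$, let $X=(\chi_-+\chi_+)U_\ep(D)(\chi_-+\chi_+)$ and $Y=U_{\ep,-}\oplus U_{\ep,+}$. Then $X-Y=V_\ep+V_\ep^*$. Since $F_A=F_{A^c}$,
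\[
M_L(g)=\tr g\big(\tfrac14(1-X^2)\big)-\tr g\big(\tfrac14(1-Y^2)\big).
\]
Lemmas~\ref{lem:trace}(i) and \ref{lem:conv} give $|M_L(g)|\le Cr^{-\rho/2}\|g\|$.

Now take $g=\ell_b$ with $b$ real, and $t=\tanh\pi b$. By Equation~\ref{eq:ell} and the Schur complement formula,
\[
e^{M_L(\ell_b)}=\prod_\pm\det\big((1\pm tX)(1\pm tY)^{-1}\big)=\prod_\pm\det\big(1-t^2(1\pm tU_{\ep,-})^{-1}V_\ep^*(1\pm tU_{\ep,+})^{-1}V_\ep\big).
\]
This is a form of the Geronimo--Case--Borodin--Okounkov identity \cite{BO}. Both factors are positive. By Lemma~\ref{lem:conv} they converge to $\mathcal D(\pm t)$, where
\[
\mathcal D(t)=\det\big(1-t^2(1+tU_-)^{-1}V^*(1+tU_+)^{-1}V\big).
\]
Since $M_L(\ell_b)$ is bounded, $\mathcal D(\pm t)>0$. The function $\tau$ is even in $b$, so it remains to prove that $\mathcal D(t)=\tau(b,r)$.

\subsection{Evaluation of the determinant}

Translate $(r,\infty)$ to $(0,\infty)$. Let $e(\theta)=(e^{\theta/2},-ie^{-\theta/2})^{\mathsf T}$. For $x>0$, the kernel of $U(D)$ is
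\[
\check U(x)=\frac{iK_1(x)\sigma_3+K_0(x)\sigma_1}\pi=\frac i{2\pi}\int_\R e^{-x\cosh\theta}\,e(\theta)e(\theta)^{\mathsf T}\,d\theta ,
\]
where $K_0,K_1$ are modified Bessel functions. For $x>0$ and $y<0$ define
\[
E_+f(x)=\int_\R e^{-x\cosh\theta}e(\theta)f(\theta)\frac{d\theta}{\sqrt{2\pi}},\qquad E_-f(y)=\int_\R e^{y\cosh\theta}\,\overline{e(\theta)}f(\theta)\frac{d\theta}{\sqrt{2\pi}} .
\]
Let $s=-i\,d/d\theta$ and $\Gamma_b=\sech\pi(s-b)$. The operator $\Gamma_b$ has kernel $e^{ib(\theta-\theta')}/(2\pi\cosh\frac{\theta-\theta'}2)$. Direct integration gives
\begin{equation}\label{eq:E}
E_\pm^*E_\pm=\Gamma_0,\qquad V=iE_+\,w\,E_-^*,
\end{equation}
where $w$ is multiplication by $e^{-r\cosh\theta}$. In particular $E_\pm$ are bounded. The second identity holds also for $r=0$.

The next lemma is a one-particle form of the Bisognano--Wichmann property of the Dirac field.

\begin{lemma}\label{lem:BW}
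We have $U_\pm E_\pm=\mp E_\pm\tanh\pi s$.
\end{lemma}

\begin{proof}
Put $p=\sinh\varphi$ and $a(\varphi)=2^{-1/2}(e^{\varphi/2},e^{-\varphi/2})^{\mathsf T}$. Then $\frac12(1+U(p))\,dp=a(\varphi)a(\varphi)^*\,d\varphi$. From the factorization
\[
2(\cosh\theta+i\sinh\varphi)=\big(e^{(\theta+\varphi)/2}-ie^{-(\theta+\varphi)/2}\big)\big(e^{(\theta-\varphi)/2}+ie^{-(\theta-\varphi)/2}\big)
\]
we obtain
\[
\frac{a(\varphi)^*e(\theta)}{\cosh\theta+i\sinh\varphi}=\gamma(\theta-\varphi),\qquad\gamma(y)=\frac{e^{-i\pi/4}}{\sqrt2\cosh\frac12(y-i\pi/2)} .
\]
By Plancherel's theorem,
\[
\big\langle E_+f,\tfrac12(1+U(D))E_+f\big\rangle=\int\Big|\frac1{2\pi}\int\gamma(\theta-\varphi)f(\theta)\,d\theta\Big|^2d\varphi .
\]
Shifting the contour by $i\pi/2$ shows that the convolution has a multiplier of squared modulus $e^{-\pi s}/(2\cosh^2\pi s)$. Therefore $E_+^*U_+E_+=-\Gamma_0\tanh\pi s$.

Next, $U(D)^2=1$, so Equation~\ref{eq:E} with $r=0$ gives $U_+^2=1-E_+\Gamma_0E_+^*$. Hence $E_+^*U_+^2E_+=\Gamma_0-\Gamma_0^3=\Gamma_0\tanh^2\pi s$. The operator $Z=U_+E_++E_+\tanh\pi s$ thus satisfies
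\[
Z^*Z=(1-2+1)\,\Gamma_0\tanh^2\pi s=0 .
\]

For the other sign, note that $U(p)$ is real. So the map $f(x)\mapsto\overline{f(-x)}$ commutes with $U(D)$. It takes $E_+\bar f$ to $E_-f$, and complex conjugation changes $s$ to $-s$.
\end{proof}

By Lemma~\ref{lem:BW} and Equation~\ref{eq:E},
\[
E_\pm^*(1+tU_\pm)^{-1}E_\pm=\frac1{\cosh\pi s\mp t\sinh\pi s}=\cosh(\pi b)\,\Gamma_{\pm b}.
\]
The positive operator $w\Gamma_bw$ is trace class, so we may permute factors cyclically in $\mathcal D(t)$. Since $R_b=w^{1/2}\Gamma_bw^{1/2}$, we find
\[
\mathcal D(t)=\det\big(1-\sinh^2(\pi b)\,\Gamma_{-b}\,w\,\Gamma_b\,w\big)=\tau(b,r).
\]
This completes the proof of Theorem~\ref{thm:chain}. \qed

\appendix
\section{Proof of Lemma~\ref{lem:symbol}}\label{sec:appendix}

Fix a node $k_j$. Let $\mathcal C$ be the cone $\{\ep\ge0,\ |p|\ge\Lambda_0\ep\}$ or, if the node is massive, the half-plane $\{\ep\ge0\}$. Then $\hh_j$ is invertible on a compact neighborhood $\Sigma$ of $\mathcal C\cap\{|p|+\ep=1\}$.

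By Taylor's theorem, $t^{-z_j}H_j'(tp,t\ep)$ extends smoothly to $t=0$, with value $\hh_j(p,\ep)$. The map $1_-$ is smooth on invertible Hermitian matrices and is unchanged by positive scaling. So
\[
\Pi(t,p,\ep)=1_-\big(H(k_j+tp,t\ep)\big)
\]
extends smoothly to $[0,t_0]\times\Sigma$ for some $t_0>0$, and $\Pi(0,p,\ep)=\hat Q_j(p/\ep)$ on $\mathcal C$.

It follows that $\partial_p^l(\Pi(t,\cdot)-\Pi(0,\cdot))=O(t)$. Undoing the scaling, with $t=|p|+\ep$, gives Equation~\ref{eq:b} on $\mathcal C$. It also follows that $\partial_p^l\partial_\ep\Pi=O(1)$, which gives
\[
|\partial_p^l\partial_\ep P_\ep(k_j+p)|\le C_l|p|^{-1-l}\qquad\text{for }|p|\ge\Lambda_0\ep .
\]
Integrating in $\ep$ from $0$ proves Equation~\ref{eq:c} near the node. Away from the nodes $P_\ep(k)$ is jointly smooth, so the estimate holds there too.

The same integration, applied to the homogeneous function $\Pi(0,\cdot)$, gives Equation~\ref{eq:a} for $|p|\ge\Lambda_0$. At a massive node $\hat Q_j$ is smooth on $\R$, so Equation~\ref{eq:a} holds for all $p\ne0$.

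Finally, $\ep^{-z_j}H_j'(\ep p,\ep)\to\hh_j(p,1)$. Hence $P_\ep(k_j+\ep p)\to\hat Q_j(p)$ whenever $\det\hh_j(p,1)\ne0$. This excludes only finitely many $p$, because the polynomial $\det\hh_j(p,1)$ has leading coefficient $\det\hh_j(1,0)\ne0$. \qed

\begin{thebibliography}{VLRK03}
\bibitem[AV20]{AV} F. Ares and J. Viti. Emptiness formation probability and Painlev\'e V equation in the XY spin chain. \textit{J. Stat. Mech.} (2020). arXiv:1909.01270.
\bibitem[Bas78]{Bas78} E. Basor. Asymptotic formulas for Toeplitz determinants. \textit{Trans. Amer. Math. Soc.} 239 (1978).
\bibitem[Bas79]{Bas79} E. Basor. A localization theorem for Toeplitz determinants. \textit{Indiana Univ. Math. J.} 28 (1979).
\bibitem[BEV25]{BEV} E. Basor, T. Ehrhardt and J. A. Virtanen. Asymptotics of block Toeplitz determinants with piecewise continuous symbols. \textit{Comm. Pure Appl. Math.} (2025). arXiv:2307.00825.
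\bibitem[BL94]{BL} D. Bernard and A. LeClair. Differential equations for sine-Gordon correlation functions at the free fermion point. \textit{Nucl. Phys. B} 426 (1994).
\bibitem[BO00]{BO} A. Borodin and A. Okounkov. A Fredholm determinant formula for Toeplitz determinants. \textit{Integral Equations Operator Theory} 37 (2000).
\bibitem[CC04]{CC} P. Calabrese and J. Cardy. Entanglement entropy and quantum field theory. \textit{J. Stat. Mech.} (2004), P06002.
\bibitem[CCD08]{CCD} J. L. Cardy, O. A. Castro-Alvaredo and B. Doyon. Form factors of branch-point twist fields in quantum integrable models and entanglement entropy. \textit{J. Stat. Phys.} 130 (2008). arXiv:0706.3384.
\bibitem[CFH05]{CFH} H. Casini, C. D. Fosco and M. Huerta. Entanglement and alpha entropies for a massive Dirac field in two dimensions. \textit{J. Stat. Mech.} (2005), P07007. arXiv:cond-mat/0505563.
\bibitem[CH09]{CH} H. Casini and M. Huerta. Entanglement entropy in free quantum field theory. \textit{J. Phys. A} 42 (2009). arXiv:0905.2562.
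\bibitem[CIK11]{CIK} T. Claeys, A. Its and I. Krasovsky. Emergence of a singularity for Toeplitz determinants and Painlev\'e V. \textit{Duke Math. J.} 160 (2011).
\bibitem[FIK08]{FIK} F. Franchini, A. R. Its and V. E. Korepin. R\'enyi entropy of the XY spin chain. \textit{J. Phys. A} 41 (2008).
\bibitem[IJK05]{IJK} A. R. Its, B.-Q. Jin and V. E. Korepin. Entanglement in the XY spin chain. \textit{J. Phys. A} 38 (2005).
\bibitem[IMM08]{IMM} A. R. Its, F. Mezzadri and M. Y. Mo. Entanglement entropy in quantum spin chains with finite range interaction. \textit{Comm. Math. Phys.} 284 (2008).
\bibitem[JK04]{JK} B.-Q. Jin and V. E. Korepin. Quantum spin chain, Toeplitz determinants and the Fisher--Hartwig conjecture. \textit{J. Stat. Phys.} 116 (2004).
\bibitem[KM04]{KM} J. P. Keating and F. Mezzadri. Random matrix theory and entanglement in quantum spin chains. \textit{Comm. Math. Phys.} 252 (2004).
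\bibitem[LSS17]{LSS} H. Leschke, A. V. Sobolev and W. Spitzer. Trace formulas for Wiener--Hopf operators with applications to entropies of free fermionic equilibrium states. \textit{J. Funct. Anal.} 273 (2017).
\bibitem[Pes03]{Pes03} I. Peschel. Calculation of reduced density matrices from correlation functions. \textit{J. Phys. A} 36 (2003), L205.
\bibitem[Pes04]{Pes04} I. Peschel. On the entanglement entropy for an XY spin chain. \textit{J. Stat. Mech.} (2004), P12005.
\bibitem[PY16]{PY} A. Pushnitski and D. Yafaev. Localization principle for compact Hankel operators. \textit{J. Funct. Anal.} 270 (2016).
\bibitem[Rot67]{Rot} S. Yu. Rotfel'd. Remarks on the singular numbers of a sum of completely continuous operators. \textit{Funct. Anal. Appl.} 1 (1967).
\bibitem[Sob17]{Sob} A. V. Sobolev. Quasi-classical asymptotics for functions of Wiener--Hopf operators: smooth versus non-smooth symbols. \textit{Geom. Funct. Anal.} 27 (2017).
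\bibitem[VLRK03]{VLRK} G. Vidal, J. I. Latorre, E. Rico and A. Kitaev. Entanglement in quantum critical phenomena. \textit{Phys. Rev. Lett.} 90 (2003), 227902.
\bibitem[Wid00]{Wid} H. Widom. On the solution of a Painlev\'e III equation. \textit{Math. Phys. Anal. Geom.} 3 (2000).
\end{thebibliography}

\end{document}
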